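\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\hPic}{\widehat{\Pic}}
\newcommand{\hdeg}{\widehat{\deg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\ol}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
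\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[The arithmetic Hodge Index Theorem over function fields]
{A short proof of the arithmetic Hodge Index Theorem over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carney proved a Hodge Index Theorem for adelic metrized line bundles on
projective varieties over the function field of a curve, with the case of
equality governed by Chow's $K/k$-trace. We give a simpler proof, which
treats all dimensions at once. The inequality is the classical Hodge Index
Theorem on a model. When equality holds, blowing up two points shows that
they have the same height, and this fact determines both the line bundle and
its metric. The proof uses neither the local Hodge Index Theorem of
Yuan--Zhang nor a reduction to the theorem of Faltings and Hriljac.
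\end{abstract}

\maketitle

\section{Introduction}

The intersection form of a projective surface has exactly one positive
direction. Faltings \cite{Fal} and Hriljac \cite{Hri} found the counterpart
of this fact for arithmetic surfaces, Moriwaki \cite{Mor} carried it to
arithmetic varieties of any dimension, and Yuan and Zhang \cite{YZ} proved it
for adelic metrics over number fields. The function field version, which Yuan
and Zhang conjectured, is a theorem of Carney \cite{Car}. Our purpose is to
simplify its proof.

Throughout, $k$ is an algebraically closed field of any characteristic, $B$
is a smooth projective curve over $k$, and $K=k(B)$. We fix a geometrically
integral, geometrically normal projective variety $\pi:X\to\Spec K$ of
dimension $n\ge1$ and, as in \cite{Car}, a point $x_0\in X(K)$. Write
$\Pic^\tau(X)$ for the group of numerically trivial line bundles, and
$T\subset\Pic^0(X)$ for the subgroup coming from the $K/k$-trace of the
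Picard variety. The following is the simplest form of the result. The full
statements, which allow arbitrary integrable metrics, are in
Section~\ref{statements}.

\begin{theorem}[Carney]\label{intro}
The elements of $\Pic^\tau(X)$ carry canonical metrics with the following
property. For ample $L_1,\dots,L_{n-1}$, the number
\[
\langle M,N\rangle_{L_1,\dots,L_{n-1}}
=\ol M\cdot\ol N\cdot\ol L_1\cdots\ol L_{n-1}
\]
does not depend on the metrics chosen on the $L_i$, and it defines a negative
semidefinite symmetric bilinear form on $\Pic^\tau(X)\otimes_\Z\R$ whose
kernel is $T\otimes_\Z\R$.
\end{theorem}

The proof in \cite{Car} follows the plan of \cite{YZ}. It splits a metric
into a flat part and a vertical part. The vertical part is handled by quoting
the local Hodge Index Theorem of \cite{YZ}. The flat part is handled by
induction on $n$, starting from the results of Faltings, Hriljac and Shioda
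for curves. The inductive step needs Seidenberg's theorem on normal
hyperplane sections, a Lefschetz theorem for Picard varieties of normal
varieties, and a comparison of the traces for $X$ and for a hyperplane
section. The later extensions to finitely generated fields by Carney
\cite{Car2}, and to quasi-projective varieties by Shang \cite{Sha}, also
treat curves first. The proof below uses none of these steps.

\subsection{Outline of paper and sketch of methods}
Section~\ref{prelim} recalls the intersection theory of adelic metrized line
bundles and two classical results: the Hodge Index Theorem over an
algebraically closed field, and the description, going back to Lang and
N\'eron, of the points of height zero on an abelian variety. We include the
short proof of the latter, since it is where the trace enters.

Section~\ref{proof} proves the main theorems. A model of $X$ is a projective
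variety over $k$ on which the class of a fiber has square zero, and this
gives the inequality. If $\ol M^2\cdot\ol L_1\cdots\ol L_{n-1}=0$, we argue
in three steps.
\begin{enumerate}
\item The equality remains true when the $\ol L_i$ are replaced by arbitrary
integrable metrized line bundles, on $X$ or on any blow-up of $X$.
\item Pairing $\ol M$ with the exceptional divisors over two points shows
that the height $h_{\ol M}$ is constant.
\item A bounded height forces $M$ into the trace. What remains is a metric on
$\cO_X$, and step (2), applied to one place at a time, shows that it is
constant.
\end{enumerate}
Section~\ref{related} records some complements.

Step (1) refines the variational argument of Yuan and Zhang \cite{YZ}, which
they adapted from B\l ocki \cite{Blo}. They vary the metrics on fixed bundles
$L_i$, whereas we vary the bundles too, and this is what makes blow-ups
usable. Shang \cite{Sha}, working over finitely generated fields of
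characteristic zero, takes vanishing against all integrable bundles as a
hypothesis and also passes through a constant height, which he obtains by
restricting to curves. The use of the Albanese variety in step (3) is
classical over number fields \cite{Ser}. It is also a familiar idea to obtain
inequalities over function fields from the Hodge Index Theorem on a model;
see for example \cite{Z10}. What we believe to be new is the blow-up in step
(2), together with its use in place of the local Hodge Index Theorem.

\section{Preliminaries}\label{prelim}

The results of this section are all known. By a \emph{variety} over $K$ we
mean a geometrically integral projective scheme, not necessarily normal. The
letter $Y$ denotes a variety of dimension $n\ge1$, whose structure morphism
is again written $\pi$. Tensor products are written additively.

\subsection{Adelic metrized line bundles}

The places $v$ of $K$ are the closed points of $B$, normalized by
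$-\log|a|_v=\ord_v(a)$, and $Y_v^{\an}$ is the Berkovich space of $Y_{K_v}$.
A \emph{model} of $Y$ is an integral scheme $\cY$, projective and flat over
$B$, with generic fiber $Y$. Any finitely many models are dominated by a
single one. A $\Q$-line bundle on a model which extends $L\in\Pic(Y)$ induces
a \emph{model metric} on $L$ at every place. As in \cite{Z95}, a sequence of
such metrics \emph{converges} if it is constant outside one finite set of
places and converges uniformly at each place of that set.

An adelic metrized line bundle $\ol L$ is \emph{nef} if its metric is a limit
of metrics induced by nef $\Q$-line bundles on models, and \emph{integrable}
if it is a difference of two nef ones. The isometry classes of integrable
bundles form the group $\hPic(Y)$. An element of $\hPic(Y)_\Q$ or of
$\hPic(Y)_\R=\hPic(Y)\otimes_\Z\R$ is nef if it is a nonnegative combination
of nef bundles. We say that
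\begin{itemize}
\item $\ol L$ is \emph{arithmetically positive} if $L$ is ample and
$\ol L-\pi^*\ol C$ is nef for some $\ol C\in\hPic(K)$ with $\hdeg\,\ol C>0$;
\item $\ol M$ is \emph{$\ol L$-bounded} if $m\ol L\pm\ol M$ are nef for some
integer $m>0$;
\item $\ol V\in\hPic(Y)$ is \emph{vertical} if $V\cong\cO_Y$, and
\emph{constant} if it lies in $\pi^*\hPic(K)$;
\item $\ol M$ is \emph{numerically trivial} if
$\ol M\cdot\ol N_1\cdots\ol N_n=0$ for all $\ol N_i\in\hPic(Y)$.
\end{itemize}
We write $F\in\hPic(Y)$ for the pullback of the class of a point of $B$.

We use the following foundational facts \cite{Z95,G08,CL}.

\begin{enumerate}
\item[(I1)] For a $d$-cycle $Z$ on $Y$ there is a symmetric multilinear
intersection number $\ol L_0\cdots\ol L_d\cdot Z$, and we omit $Z$ when
$Z=Y$. For model metrics it is the usual intersection number with the closure
of $Z$ on the $k$-variety $\cY$. For nef metrics it is the limit of the
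numbers for approximating nef models. It satisfies the projection formula, an
extension $K'/K$ multiplies it by $[K':K]$, and
\[
\pi^*\ol C\cdot\ol L_1\cdots\ol L_d\cdot Z
=\hdeg(\ol C)\,(L_1\cdots L_d\cdot Z).
\]

\item[(I2)] On each $Y_v^{\an}$ there is a signed Radon measure
$c_1(\ol L_1)\cdots c_1(\ol L_n)$, multilinear in the $\ol L_i$ and depending
only on their metrics at $v$. When these are limits of relatively nef model
metrics, it is positive of mass $L_1\cdots L_n$. For a nonzero rational
section $s$ of $L_0$ one has the induction formula
\cite[Th\'eor\`eme 4.1]{CLT}
\begin{equation}\label{induction}
\ol L_0\cdots\ol L_n=\ol L_1\cdots\ol L_n\cdot[\dv s]
-\sum_v\int_{Y_v^{\an}}\log\|s\|_v\;c_1(\ol L_1)\cdots c_1(\ol L_n).
\end{equation}

\item[(I3)] The \emph{model functions} $-\log\|1\|_v$, attached to
$\Q$-Cartier divisors on models supported over $v$, are uniformly dense in
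the continuous functions on $Y_v^{\an}$ (\cite[Theorem 7.12]{G98},
\cite[Section 3]{G08}). For any extension of $v$ to $\ol K$, the image of
$Y(\ol K)$ in $Y_v^{\an}$ is dense.
\end{enumerate}

The \emph{height} of a point $x\in Y(\ol K)$ lying over the closed point
$\tilde x$ is $h_{\ol L}(x)=(\ol L\cdot\tilde x)/\deg\tilde x$. Changing the
metric changes the height by a bounded function. Intersection numbers,
measures and heights extend linearly to $\hPic(Y)_\R$.

\begin{lemma}\label{bounded}
Given $\ol M\in\hPic(Y)_\R$ and an ample $L\in\Pic(Y)_\Q$, there is a nef
$\ol L\in\hPic(Y)_\Q$ over $L$ such that $\ol M$ is $\ol L$-bounded.
\end{lemma}

\begin{proof}
Write $\ol M=\sum t_j\ol N_j$ with $\ol N_j\in\hPic(Y)$ nef. Put
$\ol E=a\sum\ol N_j$ for an integer $a\ge\max|t_j|$, so that $\ol E\pm\ol M$
are nef. For large $m$ the class $H=mL-E$ is ample, and a projective
embedding gives it a nef model metric. Take $\ol L=(\ol E+\ol H)/m$.
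\end{proof}

In particular, $\hPic(Y)_\R$ is spanned by nef classes with ample underlying
bundle.

\subsection{The classical Hodge Index Theorem}

Say that a real symmetric bilinear form has \emph{index at most one} if it is
not positive definite on any two-dimensional subspace.

\begin{lemma}\label{linalg}
Let $q$ have index at most one, and suppose that $q(e,e)\ge0$ and
$q(e,\cdot)\ne0$. Then $q$ is negative semidefinite on $e^\perp$. If
$m\in e^\perp$ and $q(m,m)=0$, then $m$ is orthogonal to $e^\perp$.
\end{lemma}

\begin{proof}
Choose $h$ with $q(e,h)>0$, and let $m\in e^\perp$. As $t\to+\infty$, the
number $q(h+te,h+te)$ tends to $+\infty$ while $q(m,h+te)$ stays fixed. If
$q(m,m)$ were positive, the Gram matrix of $m$ and $h+te$ would become
positive definite. The last assertion is the Cauchy--Schwarz inequality on
$e^\perp$.
\end{proof}

\begin{theorem}[Classical Hodge Index Theorem]\label{classical}
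Let $Z$ be an integral projective variety of dimension $d\ge2$ over an
algebraically closed field. For nef $H_1,\dots,H_{d-2}\in\Pic(Z)_\R$, put
$q(M,N)=M\cdot N\cdot H_1\cdots H_{d-2}$.
\begin{enumerate}
\item The form $q$ on $\Pic(Z)_\R$ has index at most one.
\item If $H$ and all the $H_i$ are ample, $q(M,H)=0$ and $q(M,M)\ge0$, then
$M$ is numerically trivial.
\end{enumerate}
\end{theorem}

\begin{remark}
See \cite[Exp.~XIII, \S7]{SGA6}. The theorem is often stated with a single
polarization, so we recall why this form follows from the case of surfaces.
In (1), continuity and scaling allow us to take the $H_i$ very ample, and
general members then cut out an integral surface. For (2), blow up an
integral curve $C\subset Z$, with exceptional divisor $E$, and let $q'$ be
the form defined by the ample classes $H_i-\delta E$ for small $\delta>0$. As
$E$ maps to a curve, $q'=q$ on classes from $Z$. By Lemma~\ref{linalg} with
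$e=H$, the class $M$ is $q'$-orthogonal to $H^\perp$ as well as to $H$, hence
to $E$. But $q'(M,E)$ is a positive multiple of $M\cdot C$.
\end{remark}

We also recall that a product of $d$ nef and big classes on $Z$ is positive,
by Kodaira's lemma.

\subsection{Flat metrics}\label{flatsection}

Let $P=\mathbf{Pic}^0_{X,\mathrm{red}}$ be the Picard variety of $X$. It is
an abelian variety with $P(K)=\Pic^0(X)$, and every element of $\Pic^\tau(X)$
has a positive multiple in $\Pic^0(X)$ \cite{Kle,FGA}. Let $A=P^\vee$ be the
Albanese variety, $\iota:X\to A$ the Albanese map with $\iota(x_0)=0$, and
$Q$ the Poincar\'e bundle on $A\times P$. The line bundle on $X$ which
corresponds to $\xi\in P(K)$ is $(\iota,\xi)^*Q$. The sum map $X^r\to A$ is
surjective for large $r$, because its images stabilize at an abelian
subvariety through which $\iota$ factors.

A symmetric line bundle $H$ on an abelian variety, rigidified at the origin,
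has a unique adelic metric for which $[2]^*H\cong4H$ is an isometry
\cite[Section 2]{Z95}. It is the limit of $4^{-j}[2^j]^*$ applied to any
model metric, so it is nef when $H$ is ample. By uniqueness, these metrics
are compatible with tensor products and with pullback by homomorphisms. The
height $h_{\ol H}$ is the N\'eron--Tate height. It is a quadratic form, and
is nonnegative when $H$ is ample.

The bundle $Q$ is symmetric, so $\ol Q=\ol H_1-\ol H_2$ with $H_1,H_2$
symmetric and ample. The isomorphisms expressing that $Q$ is additive in each
variable are isometries. Hence
\[
b=h_{\ol Q}:A(\ol K)\times P(\ol K)\longrightarrow\R
\]
is bilinear, and $\xi\mapsto\ol M_\xi:=(\iota,\xi)^*\ol Q$ is a homomorphism
$P(K)\to\hPic(X)$ satisfying
\begin{equation}\label{heightformula}
h_{\ol M_\xi}(x)=b(\iota(x),\xi).
\end{equation}
Taking roots defines the \emph{canonical metric} on any element of
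$\Pic^\tau(X)$. We extend $\xi\mapsto\ol M_\xi$ linearly to
$P(K)_\R=\Pic^\tau(X)_\R$.

An integrable metrized line bundle is \emph{flat} if, at every place $v$, its
pullback to any projective curve over $K_v$ has measure $c_1=0$.

\begin{lemma}\label{flat}
The bundle $\ol M_\xi$ is flat, and
$c_1(\ol M_\xi)c_1(\ol N_1)\cdots c_1(\ol N_{n-1})=0$ at every place for all
$\ol N_i\in\hPic(X)$.
\end{lemma}

\begin{proof}
We may assume that the $\ol N_i$ are nef. With $j_m=(\iota,m\xi)$ we have
$m\ol M_\xi=j_m^*\ol H_1-j_m^*\ol H_2$. Both terms are nef, and the numerical
class of $j_m^*H_i$ does not depend on $m$, since $P$ is connected. Thus $m$
times our measure is a difference of two positive measures whose masses do
not depend on $m$. Letting $m\to\infty$ shows that it is zero. The same
argument applies after pullback to a curve over $K_v$.
\end{proof}

\subsection{Heights and Chow's $K/k$-trace}

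The trace of $P$ is an abelian variety $\Tr_{K/k}(P)$ over $k$ with a
homomorphism $\tau:\Tr_{K/k}(P)_K\to P$. For every abelian variety $J$ over
$k$, each homomorphism $J_K\to P$ factors through $\tau$ by a homomorphism
defined over $k$ \cite{Con}. The group $T$ of the introduction is
$\tau(\Tr_{K/k}(P)(k))$.

Let $I$ be the dual of $\Tr_{K/k}(P)$, that is, the $K/k$-image of $A$. Then
$T$ consists of the pullbacks of the elements of $\Pic^0(I)$ along
$X\to A\to I_K$. This map extends to a morphism from a model of $X$ to $I$,
so these pullbacks come with model metrics. They form a subgroup
$\widehat T\subset\hPic(X)$ mapping onto $T$. (Both groups are denoted
$\Tr_{K/k}(\Pic^0(X))$ in \cite{Car}.) The elements of $\widehat T$ come from
algebraically trivial bundles on a model, so they are numerically trivial and
their heights vanish identically.

\begin{lemma}[Lang--N\'eron; see \cite{LN,Con}]\label{LN}
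Let $\Theta$ be symmetric and ample on $P$. If $\xi\in P(K)_\R$ and
$h_{\ol\Theta}(\xi)=0$, then $\xi\in T_\R$.
\end{lemma}

\begin{proof}
We first show that the points of $P(K)$ of bounded height lie in finitely
many cosets of $T$. They are sections of bounded degree of a projective model
of $P$, so they are parametrized by a $k$-scheme of finite type
\cite[no.~221]{FGA}. Two $k$-points of the same irreducible component are the
images of points $c,c'$ of a smooth connected curve $C$ over $k$. The
universal section gives a morphism $g:C_K\to P$, which extends to the smooth
completion $\ol C_K$. Then $g-g(c)$ factors through a homomorphism
$\Jac(\ol C)_K\to P$, hence through $\tau$, and so $g(c')-g(c)\in T$.

Now write $\xi=\sum t_i\xi_i$ with $\xi_i\in P(K)$, and put
$\eta_m=\sum\lfloor mt_i\rfloor\xi_i$. The seminorm $h_{\ol\Theta}^{1/2}$
vanishes at $\xi$, so it is bounded on the $\eta_m$. The $\eta_m$ therefore
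have finitely many images in $P(K)_\R/T_\R$. In the finite-dimensional span
of the $\xi_i$ we have $\xi=\lim\eta_m/m$, so the image of $\xi$ is zero.
\end{proof}

\begin{cor}\label{trace}
If $\xi\in P(K)_\R$ and $h_{\ol M_\xi}$ is bounded on $X(\ol K)$, then
$\xi\in T_\R$.
\end{cor}

\begin{proof}
By \eqref{heightformula} and the surjectivity of $X^r\to A$, the homomorphism
$b(\cdot,\xi)$ is bounded on $A(\ol K)$, hence zero. Let
$\phi_\Theta:P\to P^\vee=A$ be the polarization given by a symmetric ample
$\Theta$. Since $(\phi_\Theta,1)^*Q=[2]^*\Theta-2\Theta=2\Theta$, extending
scalars to $\R$ gives $2h_{\ol\Theta}(\xi)=b(\phi_\Theta(\xi),\xi)=0$. Apply
Lemma~\ref{LN}.
\end{proof}

\section{Proof of the Hodge Index Theorem}\label{proof}

\subsection{Statement of results}\label{statements}

The next three statements are Theorems 3.1--3.3 of \cite{Car}. When $n=1$
there are no $L_i$, and $M\cdot L_1\cdots L_{n-1}$ means $\deg M$.

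\begin{theorem}[Arithmetic Hodge Index Theorem]\label{main}
Let $\ol M,\ol L_1,\dots,\ol L_{n-1}\in\hPic(X)_\Q$. Assume that each
$\ol L_i$ is nef, each $L_i$ is big, and $M\cdot L_1\cdots L_{n-1}=0$.
\begin{enumerate}
\item One has $\ol M^2\cdot\ol L_1\cdots\ol L_{n-1}\le0$.
\item Assume also that, for each $i$, the class $\ol L_i$ is arithmetically
positive and $\ol M$ is $\ol L_i$-bounded. Then equality holds in
\textup{(1)} exactly when $\ol M\in\pi^*\hPic(K)_\Q+\widehat T_\Q$.
\item If $n=1$ and $\ol M$ is flat, then $\ol M^2=-2h_{\NT}(M)$.
\end{enumerate}
\end{theorem}

Here $h_{\NT}$ is half the N\'eron--Tate height of $\theta+[-1]^*\theta$,
where $\theta$ is the theta divisor on the Jacobian. Flatness in (3) is left
implicit in the statement in \cite{Car}, but is assumed in its proof. It is
necessary, since only the left side depends on the metric.

\begin{theorem}\label{numtriv}
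For $\ol M\in\hPic(X)_\Q$ the following are equivalent:
\begin{enumerate}
\item $\ol M$ is numerically trivial;
\item $h_{\ol M}$ vanishes on $X(\ol K)$;
\item $\ol M\in\pi^*\ol C+\widehat T_\Q$ for some $\ol C\in\hPic(K)_\Q$ of
degree zero.
\end{enumerate}
\end{theorem}

For $M,N\in\Pic^\tau(X)_\R$ and $L_i\in\Pic(X)_\Q$, define
$\langle M,N\rangle_{L_1,\dots,L_{n-1}}$ by the formula in
Theorem~\ref{intro}, using the canonical metrics on $M,N$ and any integrable
metrics on the $L_i$. Two choices of $\ol L_i$ differ by a vertical class,
which contributes zero by Lemma~\ref{flat} and \eqref{induction} with $s=1$.
So the pairing is well defined, symmetric in $M$ and $N$, and linear in each
of $M,N,L_1,\dots,L_{n-1}$. Theorem~\ref{intro} is therefore contained in the
following.

\begin{theorem}\label{rlinear}
If the $L_i$ are nef, the form
$\langle\cdot,\cdot\rangle_{L_1,\dots,L_{n-1}}$ on $\Pic^\tau(X)_\R$ is
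negative semidefinite. If they are ample, then
$\langle M,M\rangle_{L_1,\dots,L_{n-1}}=0$ exactly when $M\in T_\R$. If
$n=1$, then $\langle M,M\rangle=-2h_{\NT}(M)$.
\end{theorem}

\subsection{Curves}

We first prove the formula for curves. It plays no part in the proofs of the
other assertions.

\begin{proof}[Proof of Theorem~\ref{main}(3)]
After scaling, $M$ is a line bundle of degree zero, corresponding to
$\xi\in P(K)$. Both $\ol M$ and $\ol M_\xi$ have $c_1=0$ and their difference
is vertical, so \eqref{induction} gives
$\ol M^2-\ol M_\xi^2=(\ol M-\ol M_\xi)\cdot(\ol M+\ol M_\xi)=0$. Write the
divisor of a rational section of $M$ as $\sum n_ix_i$ over $\ol K$. Then
$a=\sum n_i\iota(x_i)$ is the point of $A=\Jac(X)$ defined by $M$, and
$\xi=-\phi_\theta(a)$ by the autoduality of the Jacobian \cite[\S6]{Mil}. By
\eqref{induction} and \eqref{heightformula},
\[
\ol M_\xi^2=\sum n_ih_{\ol M_\xi}(x_i)=b(a,\xi)=-b(a,\phi_\theta(a)).
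\]
This equals $-2h_{\NT}(M)$, because
$(1,\phi_\theta)^*Q=[2]^*\theta-2\theta=\theta+[-1]^*\theta$.
\end{proof}

\subsection{Inequality and Cauchy--Schwarz}

The next proposition contains Theorem~\ref{main}(1). We state it for an
arbitrary variety $Y$, as we shall apply it to blow-ups.

\begin{proposition}\label{inequality}
Let $\ol L_1,\dots,\ol L_{n-1}\in\hPic(Y)_\R$ be nef with each $L_i$ big, and
let $\ol M,\ol N\in\hPic(Y)_\R$ satisfy
$M\cdot L_1\cdots L_{n-1}=N\cdot L_1\cdots L_{n-1}=0$. Then
\[
\ol M^2\cdot\ol L_1\cdots\ol L_{n-1}\le0,
\]
and if equality holds then $\ol M\cdot\ol N\cdot\ol L_1\cdots\ol L_{n-1}=0$.
\end{proposition}

\begin{proof}
Consider the form
$q(\ol D,\ol E)=\ol D\cdot\ol E\cdot\ol L_1\cdots\ol L_{n-1}$ on
$\hPic(Y)_\R$. Suppose that two classes had a positive definite Gram matrix.
By (I1), this would persist after approximating them and the $\ol L_i$ by
classes on a common model $\cY$, the $\ol L_i$ by nef ones. That contradicts
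Theorem~\ref{classical}(1) for the $(n+1)$-dimensional $k$-variety $\cY$.
Hence $q$ has index at most one.

Next, $q(F,\ol D)=D\cdot L_1\cdots L_{n-1}$. So $q(F,F)=0$, we have
$q(F,\ol D)>0$ when $D$ is ample, and $\ol M,\ol N\in F^\perp$. Apply
Lemma~\ref{linalg} with $e=F$.
\end{proof}

\subsection{Equality}

\begin{definition}
A class $\ol M\in\hPic(Y)_\R$ is \emph{null} if $M$ is numerically trivial on
$Y$ and $\ol M^2\cdot\ol N_1\cdots\ol N_{n-1}=0$ for all
$\ol N_i\in\hPic(Y)$.
\end{definition}

\begin{lemma}\label{exchange}
Let $\ol M\in\hPic(Y)_\R$ with $M$ numerically trivial. Let
$\ol L_1,\dots,\ol L_{n-1}$ be nef, with $L_i$ big and $\ol M$
$\ol L_i$-bounded for each $i$. If $\ol M^2\cdot\ol L_1\cdots\ol L_{n-1}=0$,
then $\ol M$ is null.
\end{lemma}

\begin{proof}
There is nothing to prove if $n=1$. Otherwise put
$\Omega=\ol L_2\cdots\ol L_{n-1}$, and choose $m$ so that
$\ol L^{\pm}=m\ol L_1\pm\ol M$ are nef. Both underlying classes are
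numerically equivalent to $mL_1$. The two numbers
$\ol M^2\cdot\ol L^\pm\cdot\Omega$ are nonpositive by
Proposition~\ref{inequality} and have sum zero, so both vanish.

Let $\ol N\in\hPic(Y)_\R$. Since $L_1^2\cdot L_2\cdots L_{n-1}>0$, there is
$t\in\R$ with $(N-tL_1)\cdot L_1\cdots L_{n-1}=0$. The second part of
Proposition~\ref{inequality} gives
\[
\ol M\cdot(\ol N-t\ol L_1)\cdot\ol L^{+}\cdot\Omega
=\ol M\cdot(\ol N-t\ol L_1)\cdot\ol L^{-}\cdot\Omega=0.
\]
Subtracting, and using $\ol L^+-\ol L^-=2\ol M$, we obtain
\[
\ol M^2\cdot\ol N\cdot\Omega=t\,\ol M^2\cdot\ol L_1\cdot\Omega=0.
\]
So the equality survives when $\ol L_1$ is replaced by any nef class with
ample underlying bundle. Boundedness was used only for $\ol L_1$, so we may
go on to replace $\ol L_2,\dots,\ol L_{n-1}$ in turn. Such classes span
$\hPic(Y)_\R$, and the lemma follows.
\end{proof}

\begin{cor}\label{pullback}
A null class remains null after a finite extension of $K$, and after pullback
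by a birational morphism of varieties $Y'\to Y$.
\end{cor}

\begin{proof}
By Lemma~\ref{bounded}, choose a nef $\ol L$ with $L$ ample such that the
null class $\ol M$ is $\ol L$-bounded. The hypotheses of
Lemma~\ref{exchange} hold with all $\ol L_i=\ol L$, and both operations
preserve them.
\end{proof}

The following proposition is the main step.

\begin{proposition}\label{constantheight}
If $\ol M\in\hPic(Y)_\R$ is null, then $h_{\ol M}$ is constant on $Y(\ol K)$.
\end{proposition}

\begin{proof}
Let $x\ne y$ be points of $Y(\ol K)$. Extending $K$ multiplies all heights by
the same factor, so by Corollary~\ref{pullback} we may assume that
$x,y\in Y(K)$. Let $Y'\to Y$ be the blow-up of $x$ and $y$, with exceptional
Cartier divisors $E_x$ and $E_y$. The pullback of $\ol M$, which we still
call $\ol M$, is null. Fix a nef $\ol H$ on $Y'$ with $H$ ample. By
Proposition~\ref{inequality},
\begin{equation}\label{orthogonal}
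\ol D\cdot\ol M\cdot\ol H^{n-1}=0
\qquad\text{for all }\ol D\in\hPic(Y')_\Q\text{ with }D\cdot H^{n-1}=0.
\end{equation}

First take $\ol D$ vertical. By \eqref{induction} with $s=1$, the measure
$c_1(\ol M)c_1(\ol H)^{n-1}$ at any place annihilates all model functions. By
(I3) it is zero.

Now put $e_x=H^{n-1}\cdot[E_x]>0$ and $e_y=H^{n-1}\cdot[E_y]>0$, and take
$D=e_yE_x-e_xE_y$ with any model metric. The integrals in \eqref{induction}
vanish, so \eqref{orthogonal} becomes
\[
e_y\,(\ol M\cdot\ol H^{n-1}\cdot[E_x])
=e_x\,(\ol M\cdot\ol H^{n-1}\cdot[E_y]).
\]
The restriction of $\ol M$ to $E_x$ is pulled back from the point
$x=\Spec K$, where it has degree $h_{\ol M}(x)$. By (I1) the left side is
$e_xe_yh_{\ol M}(x)$. Likewise the right side is $e_xe_yh_{\ol M}(y)$.
\end{proof}

\begin{cor}\label{vertical}
A null vertical bundle $\ol V\in\hPic(Y)$ is constant.
\end{cor}

\begin{proof}
Fix a place $v$ and an extension of it to $\ol K$, and put
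$\varphi=-\log\|1\|_v$. By (I3) it is enough to show that
$\varphi(x)=\varphi(y)$ for $x,y\in Y(\ol K)$. Extending $K$ only multiplies
$\varphi$ by a ramification index, so by Corollary~\ref{pullback} we may
assume that $x,y\in Y(K)$. Let $\ol W$ be $\cO_Y$ with the metric of $\ol V$
at $v$ and the trivial metric elsewhere. Then $h_{\ol W}=\varphi$ on $Y(K)$.
By Proposition~\ref{constantheight}, it remains to check that $\ol W$ is
integrable and null.

Write $\ol V=\ol N'-\ol N$, where $\ol N$ and $\ol N'$ are limits of nef
$\Q$-line bundles $\cN_j$ and $\cN_j'=\cN_j+D_j$ on models $\cY_j$, with
$D_j$ a $\Q$-Cartier divisor supported in fibers. Let $D_{j,v}$ be its part
over $v$. The model functions of the $D_{j,v}$ converge uniformly to
$\varphi$, so they are all at least $-c$ for some integer $c>0$. The degree
of $\cN_j+D_{j,v}+cF$ on a curve in a fiber is that of $\cN_j$ or of
$\cN_j'$, and on a horizontal curve it is at least that of $\cN_j$. Hence the
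limit $\ol N+\ol W+cF$ is nef, and $\ol W$ is integrable.

Let $\Omega$ be a product of $n-1$ nef classes with ample underlying bundles.
By \eqref{induction} for the section $1$ of $W$, the numbers
$\ol W^2\cdot\Omega$ and $\ol W\cdot\ol V\cdot\Omega$ are given by the same
integral at $v$. The second is zero by Proposition~\ref{inequality}, because
$\ol V^2\cdot\Omega=0$. So $\ol W$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The elements of $\pi^*\hPic(K)_\Q+\widehat T_\Q$ give equality, by (I1) and
the numerical triviality of $\widehat T$. Conversely, assume that equality
holds.

We first check that $M$ is numerically trivial, by the argument of
\cite[Lemma 3.7]{YZ}. For $n=1$ this is assumed. For $n\ge2$, choose $\ol C$
of positive degree with $\ol L_1-\pi^*\ol C$ nef. By
Proposition~\ref{inequality},
\[
0\ge\ol M^2\cdot(\ol L_1-\pi^*\ol C)\cdot\ol L_2\cdots\ol L_{n-1}
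=-\hdeg(\ol C)\,(M^2\cdot L_2\cdots L_{n-1}),
\]
so Theorem~\ref{classical}(2) applies on $X_{\ol K}$ with $H=L_1$.

Now $\ol M$ is null by Lemma~\ref{exchange}, and $h_{\ol M}$ is constant by
Proposition~\ref{constantheight}. The height for the canonical metric on $M$
is then bounded, so $M\in T_\Q$ by Corollary~\ref{trace}. Choose
$\ol M'\in\widehat T_\Q$ over $M$. As $\ol M'$ is numerically trivial, a
positive multiple of $\ol M-\ol M'$ is a null vertical bundle. It is constant
by Corollary~\ref{vertical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{numtriv}]
Clearly (3) implies (1) and (2). Assume (1). Take $\ol L$ as in
Lemma~\ref{bounded}, and add $F$ to make it arithmetically positive. Then
$M\cdot L^{n-1}=\ol M\cdot F\cdot\ol L^{n-1}=0$ and
$\ol M^2\cdot\ol L^{n-1}=0$. By Theorem~\ref{main}(2),
$\ol M\in\pi^*\ol C+\widehat T_\Q$ for some $\ol C$. Since
$\hdeg(\ol C)L^n=\ol M\cdot\ol L^n=0$, this gives (3).

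Assume (2). For any $\epsilon>0$, a sufficiently close model approximation
$\cM$ of $\ol M$ satisfies $|h_{\cM}|\le\epsilon$. Let $\cL_1,\dots,\cL_n$ be
very ample on any model carrying $\cM$. General members cut out an integral
curve of degree $L_1\cdots L_n>0$ over $B$, which is the closure of a closed
point of $X$. Therefore
\[
|\cM\cdot\cL_1\cdots\cL_n|\le\epsilon\,(L_1\cdots L_n).
\]
By scaling and continuity this extends to nef $\cL_i$, and then to nef
$\ol L_i$. Letting $\epsilon\to0$ gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rlinear}]
Give $M\in\Pic^\tau(X)_\R$ its canonical metric, and suppose first that the
$L_i$ are ample. By Lemma~\ref{bounded} we may compute the pairing with nef
$\ol L_i$ for which $\ol M$ is $\ol L_i$-bounded. Then
$\langle M,M\rangle\le0$ by Proposition~\ref{inequality}. If equality holds,
Lemma~\ref{exchange}, Proposition~\ref{constantheight} and
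Corollary~\ref{trace} give $M\in T_\R$. Conversely, if $M\in T$, then $\ol M$
is the sum of an element of $\widehat T$ and a vertical bundle. Both have
zero intersection with $\ol N\cdot\ol L_1\cdots\ol L_{n-1}$ for any
canonically metrized $\ol N$, the second by Lemma~\ref{flat}. So $T_\R$ lies
in the kernel.

For nef $L_i$, apply the inequality to $L_i+\epsilon H$ with $H$ ample and
let $\epsilon\to0$. The formula for $n=1$ is Theorem~\ref{main}(3), extended
to real coefficients.
\end{proof}

\section{Related results}\label{related}

\subsection{Weaker positivity}
Arithmetic positivity was used only to show that $M$ is numerically trivial.
When this is known in advance, Theorem~\ref{main}(2) holds for any nef
$\ol L_i$ such that $L_i$ is big and $\ol M$ is $\ol L_i$-bounded.

\subsection{Uniqueness of flat metrics}
In \cite{Car} the pairing of Theorem~\ref{rlinear} is computed with arbitrary
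flat metrics. These differ from the canonical ones by constants, so the
pairing is the same. Indeed, any two points of $X(\ol K)$ lie on a
geometrically integral curve defined over a finite extension of $K$. The
restriction of a flat vertical bundle to that curve is null by
\eqref{induction}, hence constant by Corollary~\ref{vertical}. By (I3) the
bundle is constant on $X$.

\subsection{The base point}
The point $x_0$ served only to define $\iota$. If $X(K)$ is empty, a
zero-cycle $z$ of degree $d>0$ still gives a morphism $X\to A$,
$x\mapsto dx-z$, which induces multiplication by $d$ on Picard varieties.
Using this morphism and dividing pullbacks by $d$ defines the canonical
metrics and $\widehat T_\Q$, and the proofs go through.

\begin{thebibliography}{SGA6}

\bibitem[Blo]{Blo} Z.~B\l ocki, \emph{Uniqueness and stability for the
complex Monge--Amp\`ere equation on compact K\"ahler manifolds}, Indiana
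Univ. Math. J. \textbf{52} (2003).

\bibitem[Car]{Car} A.~Carney, \emph{The arithmetic Hodge Index Theorem and
rigidity of dynamical systems over function fields}, Pacific J. Math.
\textbf{309} (2020); arXiv:1810.06342.

\bibitem[Car2]{Car2} A.~Carney, \emph{Heights and arithmetic dynamics over
finitely generated fields}, arXiv:2010.07200.

\bibitem[CL]{CL} A.~Chambert-Loir, \emph{Mesures et \'equidistribution sur
les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006).

\bibitem[CLT]{CLT} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de Mahler
et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59} (2009).

\bibitem[Con]{Con} B.~Conrad, \emph{Chow's $K/k$-image and $K/k$-trace, and
the Lang--N\'eron theorem}, Enseign. Math. \textbf{52} (2006).

\bibitem[Fal]{Fal} G.~Faltings, \emph{Calculus on arithmetic surfaces}, Ann.
of Math. \textbf{119} (1984).

\bibitem[FGA]{FGA} A.~Grothendieck, \emph{Fondements de la g\'eom\'etrie
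alg\'ebrique}, S\'eminaire Bourbaki, nos.~221, 232 and 236.

\bibitem[G98]{G98} W.~Gubler, \emph{Local heights of subvarieties over
non-Archimedean fields}, J. Reine Angew. Math. \textbf{498} (1998).

\bibitem[G08]{G08} W.~Gubler, \emph{Equidistribution over function fields},
Manuscripta Math. \textbf{127} (2008).

\bibitem[Hri]{Hri} P.~Hriljac, \emph{Heights and Arakelov's intersection
theory}, Amer. J. Math. \textbf{107} (1985).

\bibitem[Kle]{Kle} S.~Kleiman, \emph{The Picard scheme}, in Fundamental
Algebraic Geometry, Math. Surveys Monogr. \textbf{123}, Amer. Math. Soc.,
2005.

\bibitem[LN]{LN} S.~Lang and A.~N\'eron, \emph{Rational points of abelian
varieties over function fields}, Amer. J. Math. \textbf{81} (1959).

\bibitem[Mil]{Mil} J.~S.~Milne, \emph{Jacobian varieties}, in Arithmetic
Geometry, Springer, 1986.

\bibitem[Mor]{Mor} A.~Moriwaki, \emph{Hodge index theorem for arithmetic
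cycles of codimension one}, Math. Res. Lett. \textbf{3} (1996).

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil Theorem},
Vieweg, 1989.

\bibitem[SGA6]{SGA6} P.~Berthelot, A.~Grothendieck and L.~Illusie,
\emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture
Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[Sha]{Sha} L.~Shang, \emph{Numerical triviality of adelic line
bundles on quasi-projective varieties}, arXiv:2611.38861.

\bibitem[YZ]{YZ} X.~Yuan and S.-W.~Zhang, \emph{The arithmetic Hodge index
theorem for adelic line bundles}, Math. Ann. \textbf{367} (2017); earlier
version arXiv:1304.3538.

\bibitem[Z95]{Z95} S.-W.~Zhang, \emph{Small points and adelic metrics},
J. Algebraic Geom. \textbf{4} (1995).

\bibitem[Z10]{Z10} S.-W.~Zhang, \emph{Positivity of heights of codimension 2
cycles over function field of characteristic 0}, arXiv:1001.4788.

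\end{thebibliography}

\end{document}
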